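\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{que}[thm]{Question}
\newtheorem{exa}[thm]{Example}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{plan}{Outline of the paper}
\newtheorem*{notation}{Notation}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\J}{\mathbb{J}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\V}{\mathbb{V}_{\mathcal{F}}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
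\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lp}{L_p^{\mathrm{alg}}}
\newcommand{\Ta}{\mathrm{Ta}}
\newcommand{\tTa}{\widetilde{\mathrm{Ta}}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\cyc}{\chi_{\mathrm{cyc}}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\len}{length}

\begin{document}
\title{The minimal lattice and the two-variable algebraic $p$-adic $L$-functions in an arbitrary Hida deformation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a Hida family of any tame level at an odd prime $p$, we determine how the two-variable algebraic $p$-adic $L$-function depends on the stable lattice. We prove that it is smallest for the lattice coming from the curves $X_1(Np^r)$. This answers a question of Ochiai with no hypothesis on the Hecke algebra or on the residual representation. In the residually reducible case we also show that the $L$-functions of this lattice on the branches of a given parity have no common factor in the weight variable.
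\end{abstract}
\tableofcontents

\section{Introduction}

Let $p$ be an odd prime and $N$ a positive integer prime to $p$. Let $\Gamma'\cong1+p\Z_p$ be the pro-$p$ group of diamond operators at $p$, and put $\Lambda=\Z_p[[\Gamma']]$. Let $\I$ be an integrally closed local domain, finite flat over $\Lambda$, with maximal ideal $\fm$ and field of fractions $\K$. We consider an ordinary $\I$-adic normalized eigen cusp form $\F=\sum a(n,\F)q^n$ of tame level $N$ and character $\chi:(\Z/Np\Z)^\times\to\I^\times$.

By Hida \cite{Hi} and Wiles \cite{Wi}, $\F$ gives an odd irreducible representation $\rho_\F$ of $G_\Q$ on a two-dimensional $\K$-vector space $\V$. The decomposition group $D_p$ preserves a line $F^+\V$. It acts on $F^-\V=\V/F^+\V$ through the unramified character $\alpha$ sending the arithmetic Frobenius to $a(p,\F)$.

Let $\Gamma$ be the Galois group of the cyclotomic $\Z_p$-extension $\Q_\infty/\Q$, with tautological character $\tilde\kappa$. Put $\R=\I[[\Gamma]]$, and let $\omega$ be the Teichm\"uller character. A $G_\Q$-stable lattice $\T\subset\V$ and an integer $i$ define the deformation $\cT^{(i)}=\T\otimes_\I\R(\tilde\kappa^{-1}\omega^i)$. Its \emph{algebraic $p$-adic $L$-function} $\Lp(\cT^{(i)})$ is the characteristic ideal of the dual Selmer group (\S3.2). Since $\R$ need not be factorial, we regard it as a divisorial ideal. If $\rho_\F$ is residually reducible, this ideal may depend on $\T$. A distinguished choice is the geometric lattice
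\begin{equation}\label{TF}
\T_\F=\Hom_\I\Bigl(\varprojlim_r H^1_{\text{\'et}}\bigl(X_1(Np^r)_{\overline\Q},\Z_p\bigr)^{\mathrm{ord}}\otimes_\F\I,\ \I\Bigr),
\end{equation}
where $\otimes_\F$ is the tensor product over the Hecke algebra.

\begin{que}[Ochiai {\cite[Question 4.5 and \S1]{Oc08}}]\label{que}
(1) What are the stable lattices of $\V$? (2) How does $\Lp(\cT^{(i)})$ change with $\T$? (3) Does $\Lp(\cT_\F^{(i)})$ divide $\Lp(\cT^{(i)})$ for every $\T$?
\end{que}

Yan \cite[Theorem A]{Y19} answered this question, counting free lattices in (1), when $N=1$ and the Eisenstein component of the cuspidal Hecke algebra has rank one over $\Lambda$. His more general statements \cite[\S4]{Y19} assume that $\I\cong\cO[[X]]$, that $p\nmid\varphi(N)$, and that the residual representation is $\mathbf1\oplus\overline\chi$ and is $D_p$-distinguished. For (3) they also assume that the Eisenstein components of the full and cuspidal Hecke algebras are both Gorenstein. In \cite{Y21} he extended the count to factorial rings.

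Part (3) is an analogue of Stevens' conjecture on elliptic curves \cite{St}, whose proof has recently been announced by Chi, Liu and Nie \cite{CLN}. Vatsal \cite{Vat} had approached that conjecture through subgroups of $\mu$-type in modular Jacobians. Ohta \cite{Oh20} used Vatsal's method to exclude such subgroups from $J_1(N)$ and $J_1(Np)$ under several hypotheses.

We answer Question \ref{que} for every $\F$. In general the answer involves two Eisenstein ideals. Fix a complex conjugation $c$ and put
\[
\theta^\pm(g)=\tfrac12\bigl(\tr\rho_\F(g)\pm\tr\rho_\F(cg)\bigr)\in\I .
\]
The ideal of reducibility $\J$ (cf.\ \cite{BC}) is generated by the elements $\theta^+(gg')-\theta^+(g)\theta^+(g')$ for $g,g'\in G_\Q$. We define
\[
\J^\pm=\J+\bigl(\theta^\pm(g)-\alpha(g):g\in D_p\bigr).
\]
Thus $\J^\pm$ is the smallest ideal modulo which $\tr\rho_\F=\theta+\theta^{-1}\det\rho_\F$ for a character $\theta$ with $\theta|_{D_p}=\alpha$ and $\theta(c)=\pm1$.

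Two stable lattices are called \emph{equivalent} if their localizations at each height-one prime are homothetic. Let $D(\J^\pm)$ be the set of divisorial ideals of $\I$ containing $\J^\pm$. For $\fa^\pm\in D(\J^\pm)$, let $\T_\F(\fa^+,\fa^-)$ be the reflexive hull of $(\fa^+)^{-1}\T_\F^+\oplus(\fa^-)^{-1}\T_\F^-$, where $\T_\F^\pm$ are the eigenspaces of $c$.

\begin{thmA}
The following statements hold for every $p$, $N$ and $\F$ as above.
\begin{enumerate}
\item[(1)] The lattices $\T_\F(\fa^+,\fa^-)$, where $\fa^\pm\in D(\J^\pm)$ have no common prime divisor, form a system of representatives of the equivalence classes of stable lattices. Their number is
\[
\prod_{\fp\in P^1(\I)}(\ord_\fp\J+1).
\]
A class contains a free lattice if and only if the two eigenspaces of $c$ in its representative are isomorphic. This free lattice is then unique up to isomorphism.
\item[(2)] If $\fp$ divides $\fa^\pm$, the localization of $\T_\F(\fa^+,\fa^-)/\T_\F$ at $\fp$ is isomorphic to $(\I/\fa^\pm)_\fp$, with $G_\Q$ acting through $\theta^\pm$.
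\item[(3)] If $\T$ is equivalent to the representative $\T_\F(\fa^+,\fa^-)$, then
\[
\Lp(\cT^{(i)})=
\begin{cases}
\Lp(\cT_\F^{(i)})\,\fa^+&(i\text{ even}),\\
\Lp(\cT_\F^{(i)})\,\fa^-&(i\text{ odd}).
\end{cases}
\]
In particular $\Lp(\cT_\F^{(i)})$ divides $\Lp(\cT^{(i)})$ for all $\T$ and all $i$.
\end{enumerate}
\end{thmA}

In the setting of \cite[Theorem A]{Y19}, we have $\J^-=\I$, and $\J^+$ is generated by the Kubota--Leopoldt $p$-adic $L$-function. So that theorem is a special case. In general both ideals can be proper, and then the $L$-function varies on every branch (Example \ref{CM}).

The main point is that the $\Lambda$-adic Tate module is generated by the Galois conjugates of its multiplicative part (Theorem \ref{gen}). We deduce this from the unbounded denominators theorem of Calegari, Dimitrov and Tang \cite{CDT}. The reduction of minimality to subgroups of $\mu$-type follows \cite{Vat,Oh20}. We claim no priority for the idea of applying bounded denominators to problems of Manin--Stevens type; see \cite{CLN} for the current state of those problems.

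By Theorem A, a change of lattice only introduces factors coming from $\I$. One may ask whether any such factor remains for $\T_\F$. This is a two-variable form of Greenberg's conjecture on $\mu$-invariants \cite[Conjecture 1.11]{Gr}. We prove that no factor remains simultaneously on all branches of one parity.

\begin{thmB}
Assume that $\rho_\F$ is residually reducible, and let $\eps\in\{\pm1\}$.
\begin{enumerate}
\item[(1)] For every height-one prime $\fp$ of $\I$, there is an $i$ with $(-1)^i=\eps$ such that $\fp\R$ does not divide $\Lp(\cT_\F^{(i)})$.
\item[(2)] Let $f$ be an arithmetic specialization of $\F$. Let $T\subset V_f$ be the lattice generated by the Galois conjugates of a non-zero vector of $F^+V_f$. There is an $i$ with $(-1)^i=\eps$ such that the Selmer group of $T\otimes\omega^i$ over $\Q_\infty$ has $\mu$-invariant zero.
\end{enumerate}
In particular, if $p=3$, both conclusions hold for every $i$.
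\end{thmB}

One expects these conclusions for every $i$ also when $p\geq5$. We do not prove this.

In the $D_p$-distinguished case, one of the two parities is accessible by the method of Greenberg and Vatsal \cite{GV}. For the other, \cite{BP,Y19,Y21} treat $i=0$ under the assumption that $a(p,\F)-1$ generates the Eisenstein ideal, at least locally. For elliptic curves, a preprint of Lin and Yin \cite{LY} announces Greenberg's conjecture at odd Eisenstein primes. He and Yan \cite{HY} obtain its analytic form for $p\le3$, and conditionally for all $p$. We do not use these preprints.

\begin{plan}
Section 2 describes stable lattices over a discrete valuation ring in terms of a marked line. Section 3 collects the facts we need on Hida deformations and compares the Selmer groups of two lattices. Theorem A is proved in \S4. Theorem B is proved in \S5, which ends with an example.
\end{plan}

\begin{notation}
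We fix embeddings of $\overline\Q$ in $\mathbb C$ and $\overline\Q_p$. We write $I_l\subset D_l$ for the inertia group and $\cyc$ for the $p$-adic cyclotomic character. The set of height-one primes of $\I$ is $P^1(\I)$. For an $\I$-module $M$, $M^*$ is the linear dual, $M^\vee$ is the Pontryagin dual, and $\ell_\fp(M)$ is the length of $M_\fp$. Superscripts $\pm$ on a Galois module denote the eigenspaces of $c$. For a lattice $T$ in a space with a marked line $F^+$, we put $F^+T=T\cap F^+$ and $F^-T=T/F^+T$. An arithmetic specialization $\phi:\I\to\overline\Q_p$ has weight at least two and gives an eigenform $f_\phi$. Finally, $\breve\Q_l$ is the completion of the maximal unramified extension of $\Q_l$.
\end{notation}

\section{Stable lattices with a marked line over a discrete valuation ring}

Let $A$ be a discrete valuation ring in which $2$ is invertible, with uniformizer $\pi$. Let $V$ be an irreducible two-dimensional representation of a group $G$ over $\mathrm{Frac}(A)$ which has a stable lattice. Assume that some $c\in G$ acts with eigenvalues $1$ and $-1$. It is well known that the homothety classes of stable lattices form a segment (cf.\ \cite[\S2]{Y19}). A line in $V$ singles out a point of this segment.

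Let $F^+V$ be a line with basis $v$, and put $L_0=A[G]v$. This is a stable lattice, because it spans $V$ and lies in some stable lattice. Choose bases $e^\pm$ of $L_0^\pm$ and write
\begin{equation}\label{coord}
ge^\pm=\theta^\pm(g)e^\pm+b^\pm(g)e^\mp,\qquad v=v^+e^++v^-e^- .
\end{equation}
Let $n^\pm=\min_g\ord_\pi b^\pm(g)$. These numbers are finite since $V$ is irreducible.

\begin{prp}\label{dvr}
\begin{enumerate}
\item[(1)] If $n^\pm>0$, then $v^\mp$ is a unit.
\item[(2)] The lattices
\[
L(m^+,m^-)=\pi^{-m^+}Ae^+\oplus\pi^{-m^-}Ae^-\qquad(0\le m^\pm\le n^\pm,\ m^+m^-=0)
\]
form a system of representatives of the homothety classes of stable lattices. Each of them satisfies $F^+L(m^+,m^-)=Av$.
\end{enumerate}
\end{prp}

\begin{proof}
If $n^\pm>0$, then $Ae^\pm+\pi L_0$ is a proper stable sublattice of $L_0$. It cannot contain $v$, which proves (1). In the same way $v\notin\pi L_0$, so $F^+L_0=Av$.

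Each homothety class has exactly one member $L$ with $F^+L=Av$. If $L$ is stable, it contains $L_0$, and $L/L_0\cong F^-L/F^-L_0$ is cyclic. Hence one of the two summands $L^\pm/L_0^\pm$ is zero. So $L=L(m^+,m^-)$ with $m^\pm\geq0$ and $m^+m^-=0$. By \eqref{coord}, such a lattice is stable if and only if $m^\pm\le n^\pm$. In that case it meets $F^+V$ in $Av$ by (1).
\end{proof}

\section{Hida deformations and Selmer groups}

\subsection{Hida deformations}

Let $Y_1(M)/\Q$ classify elliptic curves with a point of order $M$, and let $J_1(M)$ be the Jacobian of $X_1(M)$. Hecke operators act covariantly. Thus, for $p\mid M$, the operator $U_p$ acts on paths between cusps by
\[
U_p\{x,y\}=\sum_{b\bmod p}\Bigl\{\frac{x+b}p,\frac{y+b}p\Bigr\}.
\]
Let $e$ be the ordinary projector. For $r\ge2$ put
\[
\Ta_r=eT_pJ_1(Np^r)\ \subset\ \tTa_r=eH^1_{\text{\'et}}(Y_1(Np^r)_{\overline\Q},\Z_p(1)).
\]
Poincar\'e duality identifies $\tTa_r$ with $eH_1(X_1(Np^r)(\mathbb C),\mathrm{cusps};\Z_p)$, and $c\{x,y\}=\{-x,-y\}$. Let $F^+\Ta_r$ be the saturated submodule on which each $g\in I_p$ acts by $\cyc(g)\langle g\rangle$, where $\langle g\rangle$ is the corresponding diamond operator. The subscript $\infty$ denotes the inverse limit over $r$.

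\begin{thm}[Hida, Mazur--Wiles, Wiles, Ohta]\label{hida}
\mbox{}
\begin{enumerate}
\item[(1)] The $\Lambda$-modules $\Ta_\infty$ and $\tTa_\infty$ are finitely generated. They map onto $\Ta_r$ and $\tTa_r$ respectively.
\item[(2)] The group $I_p$ acts trivially on $\Ta_r/F^+\Ta_r$.
\item[(3)] We have $\Ta_\infty\otimes_\F\K=\tTa_\infty\otimes_\F\K\cong\V$, and $\det\rho_\F$ is the image of $\cyc\langle\,\cdot\,\rangle$.
\end{enumerate}
\end{thm}

See \cite{Hi,MW,Wi,Oh00}, and \cite{Em,Ca} for treatments including $p=3$. Let $\T_X\subset\T_Y$ be the stable lattices generated in $\V$ by $\Ta_\infty$ and $\tTa_\infty$. Since $\det\rho_\F$ is ramified at $p$, the image of $F^+\Ta_\infty$ lies in $F^+\T_X$.

\begin{lem}\label{dual}
The lattices $\T_\F$ and $\T_X$ are equivalent.
\end{lem}

\begin{proof}
In \eqref{TF} one uses the covariant Hecke action and the model classifying embeddings of $\mu_{Np^r}$. This is the normalization in which $\T_\F$ is a lattice of $\V$. That model is the twist of ours by the diamond operators, so the limit in \eqref{TF} is $\Ta_\infty\otimes(\cyc\langle\,\cdot\,\rangle)^{-1}$. Hence $\T_\F\c\T_X^*\otimes\det\rho_\F$. The wedge product identifies $\V^*\otimes\det\rho_\F$ with $\V$. Under this identification a free lattice of rank two and its dual are homothetic.
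\end{proof}

\subsection{Selmer groups and change of lattice}

Let $\Sigma$ be a finite set of places containing those dividing $Np\infty$, and put $G_\Sigma=\Gal(\Q_\Sigma/\Q)$. Let $\cA=\cT^{(i)}\otimes_\R\R^\vee$, and let $F^+\cA$ be the submodule induced by $F^+\T$. The Selmer group is
\[
\Sel_\cA=\ker\Bigl[H^1(G_\Sigma,\cA)\to H^1(I_p,\cA/F^+\cA)\times\prod_{l\in\Sigma\setminus\{p,\infty\}}H^1(I_l,\cA)\Bigr].
\]
The comparison formula below is due to Ochiai \cite{Oc08}, who generalized a formula of Perrin-Riou \cite{PR}. We include a proof, as we need it for arbitrary $\I$ and $\T$.

Fix $\fp\in P^1(\I)$ and an element $\pi\in\I$ with $\ord_\fp\pi=1$. Then $\fP=\fp\R$ is a height-one prime, and $\pi$ is a uniformizer of $\R_\fP$. For a finitely generated $\I$-module $M$ with a continuous action of $G_\Sigma$ or $D_l$, put
\[
\bH^q(M)=H^q(G_\Sigma,M\otimes_\I\R(\tilde\kappa))_\fP,\qquad
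\bH_l^q(M)=H^q(D_l,M\otimes_\I\R(\tilde\kappa))_\fP .
\]
These are localizations of the Iwasawa cohomology along $\Q_\infty$, up to the inversion on $\Gamma$, which preserves $\fP$.

\begin{lem}\label{coh}
\begin{enumerate}
\item[(1)] All these groups vanish if $M_\fp=0$. We have $\bH^q(M)=0$ unless $q=1,2$, and $\bH^q_l(M)=0$ unless $(l,q)=(p,1)$.
\item[(2)] If $\ell_\fp(M)$ is finite, then
\[
\len\bH^1(M)-\len\bH^2(M)=\ell_\fp(M^-),\qquad\len\bH^1_p(M)=\ell_\fp(M).
\]
\item[(3)] Let $U=\T^*(1)\otimes\omega^{-i}$, and let $F^+U$ be the annihilator of $F^+\T$. There is an exact sequence
\begin{equation}\label{PT}
\bH^1(U)\to\bH^1_p(F^-U)\to(\Sel_\cA^\vee)_\fP\to\bH^2(U)\to0,
\end{equation}
and $\bH^1_p(F^-U)$ is free of rank one over $\R_\fP$.
\end{enumerate}
\end{lem}

\begin{proof}
The first assertion is clear. An $\R$-module which is finitely generated over $\I$ is killed by a monic polynomial in a generator of $\Gamma$, so it vanishes at $\fP$. By local duality this applies to the Iwasawa $H^2$ at $p$. It also applies to all the Iwasawa cohomology at $l\ne p$, since $l$ is finitely decomposed in $\Q_\infty$. The Iwasawa $H^0$ is zero, and $G_\Sigma$ and $D_l$ have $p$-cohomological dimension at most two. This proves (1).

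For (2), d\'evissage reduces us to $\fp M=0$. The statement is then the global and local Euler--Poincar\'e formula for ranks over $\R/\fP$ \cite[4.6.9, 5.2.11, 5.3.6]{Ne}.

We have $\cA^\vee(1)=U\otimes\R(\tilde\kappa)$ and $(F^+\cA)^\vee(1)=F^-U\otimes\R(\tilde\kappa)$. Consider the map from $H^1(D_p,F^+\cA)$ to the local condition at $p$. Its kernel and cokernel are subquotients of $(\cA/F^+\cA)^{I_p}$, whose dual is finitely generated over $\I$. So by (1), the Poitou--Tate sequence localizes to \eqref{PT}. Finally, $\bH^1_p$ is an exact functor. Hence $\bH^1_p(F^-U)$ is torsion-free, and its reduction modulo $\pi$ has length one by (2).
\end{proof}

The lemma and its proof remain valid when $(\I,\fp)$ is replaced by the ring of integers of a $p$-adic field and its maximal ideal. The length of $(\Sel_\cA^\vee)_\fP$ is then the $\mu$-invariant.

\begin{prp}\label{var}
The module $\Sel_\cA^\vee$ is $\R$-torsion, and $\Lp(\cT^{(i)})$ depends only on the equivalence class of $\T$. Its order at a height-one prime not of the form $\fp\R$ is independent of $\T$. For $\T'\subset\T$ and $\eps=(-1)^i$, we have
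\[
\ord_{\fp\R}\Lp(\cT^{(i)})-\ord_{\fp\R}\Lp(\cT'^{(i)})=\ell_\fp\bigl((\T/\T')^\eps\bigr)-\ell_\fp(F^+\T/F^+\T').
\]
\end{prp}

\begin{proof}
Choose $\phi$ such that $f_\phi$ comes from a newform of level prime to $p$, and first take $\fp=\ker\phi$. By \eqref{PT}, $(\Sel_\cA^\vee)_\fP$ vanishes if and only if $\bH^2(U)=0$ and the first map is onto. By Lemma \ref{coh}-(1) and Nakayama's lemma, these conditions may be checked after reducing $U$ modulo $\fp$. There they say that the Selmer group of $f_\phi\otimes\omega^i$ over $\Q_\infty$ is cotorsion, which is \cite[Theorem 17.4]{Ka}. Thus $\Sel_\cA^\vee$ is torsion.

If two lattices agree after inverting $s\in\I$, so do their dual Selmer groups, by functoriality. A height-one prime of $\R$ either meets $\I$ in $0$ or has the form $\fp\R$. This proves the two independence statements.

Now let $\fp$ be arbitrary. By \eqref{PT}, $\bH^2(U)$ is torsion. Applying Lemma \ref{coh} to $U/\pi U$, we see that $\bH^1(U)$ is free of rank one. So the first map of \eqref{PT} is injective, and
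\[
\ord_\fP\Lp(\cT^{(i)})=\len\bigl(\bH^1_p(F^-U)/\bH^1(U)\bigr)+\len\bH^2(U).
\]
Let $U'\supset U$ correspond to $\T'$. The long exact sequences and Lemma \ref{coh}-(2) give
\begin{align*}
\len\bigl(\bH^1(U')/\bH^1(U)\bigr)+\len\bH^2(U)-\len\bH^2(U')&=\ell_\fp\bigl((U'/U)^-\bigr),\\
\len\bigl(\bH^1_p(F^-U')/\bH^1_p(F^-U)\bigr)&=\ell_\fp(F^-U'/F^-U).
\end{align*}
By duality the right sides are $\ell_\fp((\T/\T')^\eps)$ and $\ell_\fp(F^+\T/F^+\T')$. Subtracting the second equality from the first gives the formula.
\end{proof}

\section{Proof of Theorem A}

\subsection{Statement of the geometric results}

The position of $\T_\F$ among the stable lattices is determined by the following theorem, which concerns all Hida families of tame level $N$ at once.

\begin{thm}\label{gen}
The $\Lambda$-module $\Ta_\infty$ is generated by the $G_\Q$-conjugates of $F^+\Ta_\infty$. In particular $\T_X=\I[G_\Q]\cdot F^+\T_X$.
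\end{thm}

We derive it from a statement at finite level, in which any power of $p$ may divide $M$.

\begin{thm}\label{mult}
Let $M\ge5$ and $J=J_1(M)$. Let $T^{\mathrm m}\subset T_pJ$ consist of the vectors on which some open subgroup of $I_p$ acts through $\cyc$. Then the image of $T^{\mathrm m}$ in $J[p]$ contains no non-zero $G_\Q$-stable subgroup.
\end{thm}

\subsection{Preparation for the proof}

\begin{thm}[{\cite[Theorem 1.0.1 and Remark 6.3.1]{CDT}}]\label{udc}
Let $y$ be a modular form of integral weight for a subgroup of finite index in $\mathrm{SL}_2(\Z)$, holomorphic on the upper half-plane and meromorphic at the cusps. Suppose that its expansion at $\infty$ lies in $\cO_E[[q]]$ for a number field $E$. Then $y$ is modular for a congruence subgroup.
\end{thm}

The next lemma is classical (Fricke, Wohlfahrt).

\begin{lem}\label{wohl}
A congruence subgroup containing $\sm1101$ and $\sm10M1$ contains $\Gamma_1(M)$.
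\end{lem}

\begin{proof}
Its closure in $\mathrm{SL}_2(\widehat\Z)$ contains $\sm1{\Z_l}01$ and $\sm10{M\Z_l}1$ for each prime $l$. These generate $\mathrm{SL}_2(\Z_l)$ if $l\nmid M$. Suppose that $l\mid M$. An element of the $l$-adic closure of $\Gamma_1(M)$ with upper left entry $a$ lies in
\[
\sm10{M\Z_l}1\sm a00{a^{-1}}\sm1{\Z_l}01 .
\]
Every $a\in1+M\Z_l$ is the upper left entry of some $\sm1x01\sm10M1$. Hence the diagonal factors lie in the closure as well.
\end{proof}

\begin{lem}\label{split}
Let $L/\breve\Q_l$ be finite, and let $X$ be a smooth projective curve over $L$ with Jacobian $J$. Suppose given an $L$-embedding $L(X)\subset Q_L:=\mathrm{Frac}(\cO_L[[q]])$. Let $Y\to X$ be an \'etale cyclic cover of degree $p$ whose geometric Kummer class is $w\in J[p]$. If $l=p$, assume that $w$ lifts to a vector of $T_pJ$ on which an open subgroup of $G_L$ acts through $\cyc$. Then, after a finite extension of $L$, the cover splits completely over $Q_L$.
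\end{lem}

\begin{proof}
We enlarge $L$ freely. The ring $\cO_L[[q]]$ is regular and strictly henselian.

Suppose that $l\ne p$. Write $L(Y)=L(X)(g^{1/p})$, where the divisor of $g$ is divisible by $p$. Let $\varpi$ be a uniformizer of $L$. The valuation at any height-one prime of $\cO_L[[q]]$ other than $(\varpi)$ is trivial on $L$, so its value on $g$ is divisible by $p$. Since $\cO_L[[q]]$ is factorial, $g=\varpi^auh^p$ with $u$ a unit. The unit is a $p$-th power by Hensel's lemma, so it suffices to adjoin $\varpi^{1/p}$.

Suppose that $l=p$. We may assume that $X$ has a proper semistable model $\mathcal X/\cO_L$, and that all of $G_L$ acts through $\cyc$ on the lift $\tilde w$. The identity component $\mathcal J^0$ of the N\'eron model of $J$ is $\mathrm{Pic}^0_{\mathcal X/\cO_L}$ \cite[\S9.7]{BLR}. The finite parts of the groups $\mathcal J^0[p^n]$ form a $p$-divisible group. The quotient of $T_pJ$ by its Tate module is torsion-free and unramified \cite{SGA7}, so $\tilde w$ belongs to this Tate module.

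By Tate's theorem \cite{Ta}, $\tilde w$ comes from a homomorphism $\mu_{p^\infty}\to\mathcal J^0$. Its restriction $\mu_p\to\mathrm{Pic}_{\mathcal X/\cO_L}$ corresponds to a $\Z/p\Z$-torsor over $\mathcal X$ \cite[Proposition 6.2.1]{Ra}. After enlarging $L$, the generic fibre of this torsor is $Y\to X$.

As $\mathcal X$ is proper, the map $\mathrm{Spec}\,Q_L\to X$ extends to the localization of $\cO_L[[q]]$ at each height-one prime. So the pull-back of $Y$ is unramified at all these primes. By purity of the branch locus it extends to a finite \'etale cover of $\mathrm{Spec}\,\cO_L[[q]]$. Every such cover is split.
\end{proof}

The last lemma identifies the two parts of the segment in \S2. For $\fp\in P^1(\I)$ we apply \S2 to $A=\I_\fp$, $G=G_\Q$ and the line $F^+\V$. The functions $\theta^\pm$ in \eqref{coord} are those of the introduction.

\begin{lem}\label{eis}
We have $\ord_\fp\J=n^++n^-$ and $\ord_\fp\J^\pm=n^\pm$.
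\end{lem}

\begin{proof}
The first equality follows from $\theta^+(gg')-\theta^+(g)\theta^+(g')=b^-(g)b^+(g')$. An element $g\in D_p$ multiplies $v$ by $\theta^+(g)+\theta^-(g)-\alpha(g)$. Comparing coordinates, we get
\begin{equation}\label{local}
(\theta^\pm(g)-\alpha(g))\,v^\mp=b^\pm(g)\,v^\pm\qquad(g\in D_p).
\end{equation}
Together with Proposition \ref{dvr}-(1), this shows that $\ord_\fp\J^\pm\ge n^\pm$.

Suppose that $\ord_\fp\J^+>n^+$; the other sign is symmetric. Since $\J\subset\J^+$, we have $n^->0$, so $v^+$ is a unit. By \eqref{local}, $b^+\equiv0\pmod{\pi^{n^++1}}$ on $D_p$.

Both $\J^+$ and $\J^-$ are contained in $\fp$. Hence the characters $\theta^\pm\bmod\fp$, and their product $\det\rho_\F\bmod\fp$, are unramified at $p$. If $p$ belonged to $\fp$, this would force $\gamma'-1\in\fp$ for all $\gamma'\in\Gamma'$, which is impossible for a height-one prime. So the residue field $k(\fp)$ is a finite extension of $\Q_p$. By class field theory, $\psi=\theta^-/\theta^+\bmod\fp$ has finite order.

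The function $\xi=\pi^{-n^+}b^+/\theta^+\bmod\fp$ is a non-zero continuous cocycle with values in $k(\fp)(\psi)$. It is not a coboundary, since $\xi(c)=0$ and $\psi(c)=-1$. Let $E$ be the field cut out by $\psi$. Then $\xi$ restricts to a non-zero $\Gal(E/\Q)$-equivariant homomorphism $G_E\to k(\fp)$. It vanishes on $D_p\cap G_E$, hence on all decomposition groups above $p$. Thus $E$ has a $\Z_p$-extension unramified above $p$, and therefore unramified everywhere. This contradicts the finiteness of the class number.
\end{proof}

\subsection{Proof of the theorems}

\begin{proof}[Proof of Theorem \ref{mult}]
Suppose that $w\ne0$ and that all its conjugates lie in the image of $T^{\mathrm m}$. Let $Y\to X=X_1(M)$ be the corresponding connected \'etale cyclic cover of degree $p$ over $\overline\Q$. Over $\mathbb C$ it is given by a subgroup $\Delta\subset\Gamma_1(M)$ of index $p$. Since the cover is unramified at the cusps, $\Delta$ contains $\sm1101$ and $\sm10M1$.

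Choose a function $y$ on $Y$ which is regular away from the cusps and generates $\overline\Q(Y)$ over $\overline\Q(X)$. Its stabilizer in $\Gamma_1(M)$ is $\Delta$. Let $E\supset\Q(\mu_{Mp})$ be a number field over which the cyclic cover, the function $y$ and the points above $\infty$ are defined. Then $y$ has an expansion $y(q)\in E((q))$ at $\infty$, and the Tate curve shows that $E(X)\subset\mathrm{Frac}(\cO_E[[q]])$. The function $y$ is integral over $E[j]$. After multiplying it by a positive integer, we may assume that it is integral over $\cO_E[j]$.

Let $l$ be any prime, and consider any embedding of $E$ in a finite extension $L$ of $\breve\Q_l$. When $l=p$, the hypothesis of Lemma \ref{split} holds for this embedding, because we assumed it for every conjugate of $w$. So after enlarging $L$, the minimal polynomial of $y$ over $L(X)$ splits in $Q_L$. Hence $y(q)\in Q_L$. Moreover $y(q)$ is integral over the normal ring $\cO_L[[q]][q^{-1}]$, and so it belongs to this ring.

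It follows that all coefficients of $y(q)$ lie in $\cO_E$. Apply Theorem \ref{udc} to the product of $y$ with a large power of the discriminant form. We find that $y$ is invariant under a congruence subgroup, so $\Delta$ is a congruence subgroup. By Lemma \ref{wohl}, $\Delta=\Gamma_1(M)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gen}]
Fix $r$, put $J=J_1(Np^r)$, and let $e^*$ be the adjoint of $e$ for the Weil pairing. Then $e^*T_pJ=\Hom(\Ta_r,\Z_p(1))$. The annihilator of $F^+\Ta_r$ in $e^*T_pJ$ is $\Hom(\Ta_r/F^+\Ta_r,\Z_p(1))$. It lies in $T^{\mathrm m}$ by Theorem \ref{hida}-(2). Since $F^+\Ta_r$ is saturated, its annihilator in $e^*J[p]$ lies in the image of $T^{\mathrm m}$.

The annihilator of $\Z_p[G_\Q]\cdot F^+\Ta_r$ in $e^*J[p]$ is therefore a $G_\Q$-stable subgroup of that image. It is zero by Theorem \ref{mult}. By Nakayama's lemma, $\Z_p[G_\Q]\cdot F^+\Ta_r=\Ta_r$.

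Suppose that $\Ta_\infty$ has $d$ generators over $\Lambda$. Let $S_r\subset(G_\Q\times F^+\Ta_r)^d$ be the set of tuples $(g_k,y_k)_k$ such that the elements $g_ky_k$ generate $\Ta_r$ over $\Lambda$. This set is compact, and it is non-empty because $\Lambda$ is local. By Theorem \ref{hida}-(1), $S_{r+1}$ maps to $S_r$. An element of the non-empty set $\varprojlim S_r$ gives the required generators of $\Ta_\infty$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $\fp\in P^1(\I)$. By Theorem \ref{gen} and Lemma \ref{dual}, $(\T_\F)_\fp$ is generated over $\I_\fp[G_\Q]$ by a basis $v$ of $(F^+\T_\F)_\fp$. So it is the lattice $L_0$ of \S2, and
\[
\T_\F(\fa^+,\fa^-)_\fp=L(\ord_\fp\fa^+,\ord_\fp\fa^-).
\]
A reflexive lattice is the intersection of its localizations at height-one primes, so it is stable when they are. Proposition \ref{dvr} and Lemma \ref{eis} now give the system of representatives in (1), with $n^++n^-+1=\ord_\fp\J+1$ choices at $\fp$. Statement (2) is read off from \eqref{coord}.

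The reflexive lattices equivalent to a reflexive lattice $\T$ are the lattices $(\mathfrak b\T)^{**}$, where $\mathfrak b$ is a divisorial fractional ideal. Since $\I$ is local, such a lattice is free if and only if both $(\mathfrak b\T^\pm)^{**}$ are free. This is possible exactly when $\T^+\cong\T^-$, and it determines $\mathfrak b$ up to a principal ideal. This completes (1).

By Proposition \ref{dvr}-(2), $\T_\F(\fa^+,\fa^-)$ and $\T_\F$ have the same $F^+$ at every $\fp$. The $\pm$-part of their quotient has length $\ord_\fp\fa^\pm$. So (3) follows from Proposition \ref{var}.
\end{proof}

\section{Factors of the algebraic $p$-adic $L$-functions in the weight variable}

In this section $\rho_\F$ is residually reducible. We bound the Selmer group by combining Kato's zeta elements with the Ferrero--Washington theorem, as Wuthrich \cite{Wu} did for elliptic curves.

Let $\phi$ be an arithmetic specialization. The reduction $V_\phi$ of $(\T_X)_{\ker\phi}$ is the irreducible representation attached to $f_\phi$. Hence $\T_X$ and $\T_Y$ are homothetic at $\ker\phi$. They are in fact equal there, because $G_\Q$ acts on the cusps, and so on $\T_Y/\T_X$, through an abelian group. Let $\cO_\phi$ be the normalization of $\phi(\I)$. Let $T_{X,\phi}\subset T_{Y,\phi}$ be the $\cO_\phi$-lattices of $V_\phi$ generated by $\T_X$ and $\T_Y$.

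\begin{prp}\label{surj}
Assume that $\F$ is primitive of tame level $N$. Let $\eps=\pm1$ and $\fp\in P^1(\I)$. There is a $j$ with $(-1)^j=\eps$ such that
\[
\bH^1(\T_X\otimes\omega^j)\to\bH^1_p(F^-\T_X\otimes\omega^j)
\]
is surjective. The same holds for $T_{X,\phi}$ and the maximal ideal of $\cO_\phi$.
\end{prp}

\begin{lem}\label{FW}
If $M$ is a quotient of a stable lattice in $\V$ or $V_\phi$, then $\bH^2(M\otimes\omega^j)=0$ for all $j$.
\end{lem}

\begin{proof}
The Iwasawa $H^2$ is right exact. By Nakayama's lemma, it is finitely generated over the coefficient ring, and hence zero at $\fP$, once it is finite for the reduction of $M\otimes\omega^j$. The simple subquotients of this reduction become trivial over an abelian field $E\supset\Q(\mu_p)$ of degree prime to $p$. For trivial coefficients over $E$, the finiteness follows by Kummer theory from the vanishing of Iwasawa's $\mu$-invariant of $E$ \cite{FW}.
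\end{proof}

\begin{proof}[Proof of Theorem B, assuming Proposition \ref{surj}]
Let $\chi_N$ be the prime-to-$p$ part of $\chi$. Let $\F'$ be the primitive family with Galois representation $\V\otimes\chi_N^{-1}$. For some integer $a$, the representation $\V^*(1)\otimes\omega^{-i}$ is the twist of $\mathbb V_{\F'}\otimes\omega^{a-i}$ by a character $\Gamma\to\I^\times$, compatibly with $F^+$. Such a twist changes the Iwasawa cohomology only by an $\I$-automorphism of $\R$, which preserves $\fP$.

At $\fp$, the lattice $U=\T_\F^*(1)\otimes\omega^{-i}$ is homothetic to a twist of $\T_\F$. So it is generated by the conjugates of $F^+U$. By Theorem \ref{gen} for $\F'$, it corresponds at $\fp$ to the lattice $\T_X$ of $\F'$, up to homothety. Now apply Proposition \ref{surj} and Lemma \ref{FW} to $\F'$. By \eqref{PT}, we get $(\Sel_\cA^\vee)_\fP=0$ for some $i$ of each parity. This is (1). The same argument over $\cO_\phi$ gives (2).
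\end{proof}

\subsection{Modular symbols}

For $x\in\Q$, let $\delta(x)\in\T_Y$ be the image of the compatible system $(e\{x,\infty\})_r$. These paths generate each $\tTa_r$, so the elements $\delta(x)$ generate $\T_Y$. Put $\cG=\Gal(\Q(\mu_{p^\infty})/\Q)=\Z_p^\times$. The Mazur--Kitagawa measure $\Theta\in\T_Y[[\cG]]$ is defined by
\[
\Theta(a+p^n\Z_p)=a(p,\F)^{-n}\delta(a/p^n)\qquad(n\ge1,\ p\nmid a).
\]

The idea of deducing the next lemma from the congruence subgroup property is not new. For statements of this kind see \cite[Theorems 1.4 and 1.22]{HY} and the work of Kim and Sun discussed there. Ordinarity permits a short proof.

\begin{lem}\label{span}
The $\I$-module generated by the values of $\Theta$ contains $\T_X$.
\end{lem}

\begin{proof}
Fix $M=Np^r$. Let $B$ be the quotient of $\tTa_r$ by the Hecke submodule generated by the classes $e\{x,\infty\}$ with $x\in\Z[1/p]\setminus\Z$. By compactness it suffices to show that $\Ta_r$ maps to zero in $B$. All paths below are read in $B$, where $U_p$ is invertible.

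Let $H$ be the group of matrices in $\mathrm{GL}_2(\Z[1/p])$ with positive determinant and lower left entry divisible by $N$. For $g\in H$ put $[g]=\{g0,g\infty\}$. With $\beta_{n,b}=\sm1b0{p^n}$, we have
\begin{equation}\label{Up}
U_p^n[g]=\sum_{b\bmod p^n}[\beta_{n,b}\,g].
\end{equation}

We claim that $[g]=0$ if neither $g0$ nor $g\infty$ lies in $\Z_p$. By \eqref{Up} with $n=r$, we may assume that $M$ divides the denominator of $g\infty$. Then $g\infty=\gamma\infty$ for some $\gamma\in\Gamma_0(M)$. The point $x=\gamma^{-1}g0$ lies in $\Z[1/p]$. It is not in $\Z$, since $\gamma$ preserves $\Z_p$. Thus $[g]=\{\gamma x,\gamma\infty\}$ is a diamond translate of $\{x,\infty\}=0$, as claimed.

Let $x\in\{0,\infty\}$. If $gx\in\Z_p$, choose $b\equiv-gx\pmod{p^n}$ and put $\lambda_x(g)=U_p^{-n}[\beta_{n,b}\,g]$. Otherwise put $\lambda_x(g)=0$. For large $n$, the claim and \eqref{Up} give $[g]=\lambda_0(g)+\lambda_\infty(g)$, that is,
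\begin{equation}\label{two}
\{g\infty,\infty\}+\lambda_\infty(g)=\{g0,\infty\}-\lambda_0(g).
\end{equation}

Let $N_\infty=\sm1{\Z[1/p]}01$ and $N_0=\sm10{N\Z[1/p]}1$. We show that $\lambda_x(gu)=\lambda_x(g)$ for $u\in N_x$ and large $n$. We may assume that $gx\in\Z_p$. Put $h=\beta_{n,b}\,g$ and $z=hx\in\Z_p$. Then
\[
huh^{-1}=1+p^ny\sm z{-z^2}1{-z}
\]
with $y\in\Q$ independent of $n$. This matrix lies in $\mathrm{SL}_2(\Z[1/p])$ and is upper unipotent modulo $N$. Hence it belongs to $\Gamma_1(M)$ for large $n$, and $[hu]=[h]$.

By Vaserstein's theorem \cite{Vas,Li}, $N_0$ and $N_\infty$ generate the group of all matrices in $\mathrm{SL}_2(\Z[1/p])$ which are upper unipotent modulo $N$. Write a given $\gamma\in\Gamma_1(M)$ as a word in these two subgroups. Take $n$ large enough for all its initial subwords. The left side of \eqref{two} is unchanged by right multiplication by $N_\infty$, and the right side by $N_0$. So their common value is the same for $g=\gamma$ as for $g=1$.

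Since $\infty$ and $\gamma\infty$ are not in $\Z_p$, we have $\lambda_\infty(1)=\lambda_\infty(\gamma)=0$. Therefore $\{\gamma\infty,\infty\}=0$. These classes generate $\Ta_r$.
\end{proof}

\subsection{Zeta elements}

From now on $\F$ is primitive. For all but finitely many $\phi$ of weight two, $f_\phi$ is a newform of some level $Np^r$ and $V_\phi$ is the $f_\phi$-quotient of $\tTa_r$. Indeed, $\tTa_\infty\otimes_\F\I$ is free of rank two at almost all height-one primes, and it maps onto this two-dimensional quotient. Let $\mathfrak X$ be the infinite set of these $\phi$.

For $\phi\in\mathfrak X$, let $V_{\mathrm B}$ and $V_{\mathrm{dR}}$ be the $f_\phi$-quotients of the Betti and de Rham homology of $X_1(Np^r)$ over $\overline\Q$. Below, $\nu$ is a character of $\cG$ of conductor $p^n>1$, and $G(\nu)$ is its Gauss sum. For a norm-compatible system of classes $z$, with specialization $z_{\phi,n}$ at level $\Q(\mu_{p^n})$, put
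\[
s_{\phi,\nu}(z)=\sum_{\sigma\in\Gal(\Q(\mu_{p^n})/\Q)}\nu(\sigma)\,\sigma\bigl(\exp^*z_{\phi,n}\bigr).
\]

\begin{thm}[Kato {\cite[\S8.9, Theorems 6.6 and 9.7]{Ka}}]\label{kato}
For each $x\in\Q$ there exist
\[
z_x\in\varprojlim_nH^1(\Q_\Sigma/\Q(\mu_{p^n}),\T_Y),\qquad E_x\in\I[[\cG]]
\]
with the following properties. Every branch of $E_x$ is non-zero modulo $\fm$. For $\phi\in\mathfrak X$ and $\eps=\nu(-1)$, the element $s_{\phi,\nu}(z_x)$ lies in $\Fil^0V_{\mathrm{dR}}$, and in $V_{\mathrm B}\otimes\mathbb C$ we have
\[
s_{\phi,\nu}(z_x)^{-\eps}=\frac{E_x(\phi,\nu^{-1})\,L(f_\phi,\nu,1)}{2\pi\sqrt{-1}}\ \delta(x)^{-\eps}.
\]
\end{thm}

Let us explain how this is read off from \cite{Ka}. Write $x=a/A$, and choose Kato's two auxiliary integers greater than $1$ and congruent to $1$ modulo $6ANp$. Then $z_x$ is the image of his classes $z^{(p)}_{1,Np^r,p^n}(2,1,1,a(A),S)$, where $S$ is the set of primes dividing $pA$. They are compatible in $r$ and $n$, being traces from a common level. We apply his formulas to the conjugate newform of $f_\phi$. Our Tate twist accounts for the sign $-\eps$ and the factor $2\pi\sqrt{-1}$.

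Up to sign, $E_x$ is the product of the factors for the two auxiliary integers and of the Euler factors at $S\setminus\{p\}$ (compare \cite[Lemma 13.10]{Ka}). Each factor is a Laurent polynomial over $\I$, with a unit coefficient, in an element of $\cG$ of infinite order. So it is non-zero modulo $\fm$ on every branch.

We also need the Coleman map. Choose a unit $\Omega\in\I\hat\otimes\cO_{\breve\Q_p}$ such that $\Omega w$ is $D_p$-invariant for $w\in F^-\V$.

\begin{thm}[Coleman, Perrin-Riou, Ochiai; see \cite{Oc03}, {\cite[Theorem 8.2.3]{KLZ}}]\label{col}
Let $w\in F^-\V$ be non-zero. There is an $\I[[\cG]]$-linear map
\[
\Col:\varprojlim_nH^1(\Q_p(\mu_{p^n}),\I w)\to\lambda^{-1}\I[[\cG]]\,w,
\]
where $\lambda\in\Z_p[[\Gamma]]$ is a fixed element not divisible by $p$. It is compatible with specialization, and for $\nu^{-1}(\lambda)\neq0$ it satisfies
\[
\phi(\Omega)\,\Col(z)(\phi,\nu^{-1})=a(p,f_\phi)^{-n}\,G(\nu^{-1})\,s_{\phi,\nu}(z).
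\]
\end{thm}

We extend $\Col$ by $\K$-linearity and apply it to the image of $z_x$ in $F^-\V$. The next proposition is a form of the $\Lambda$-adic reciprocity law of Ochiai \cite{Oc03} and Fukaya--Kato \cite{FK}. We derive it here because its integral normalization matters. We use the identification $F^-\V\otimes F^+\V=\bigwedge^2\V$.

\begin{prp}\label{recip}
There is a non-zero $\eta\in F^+\V$ such that
\begin{equation}\label{law}
\Col(z_x)\wedge\eta=E_x\cdot\delta(x)\wedge\Theta\qquad\text{for all }x\in\Q.
\end{equation}
For almost all $\phi\in\mathfrak X$, its specialization $\phi(\eta)$ lies in $T_{X,\phi}$.
\end{prp}

\begin{proof}
Fix $\phi\in\mathfrak X$. Write $f=f_\phi$, $M=Np^r$, $\eps=\nu(-1)$, $s=s_{\phi,\nu}(z_x)$, $E=E_x(\phi,\nu^{-1})$ and $\Theta_\nu=\Theta(\phi,\nu^{-1})\in V_{\mathrm B}^\eps$.

\emph{Step 1: the complex identity.}
The tangent vector $d/dq$ at $\infty$ defines an element $\partial\in\Lie J_1(M)_{\overline\Q}$. Integration of $2\pi\sqrt{-1}f(\tau)d\tau=(1+\cdots)dq$ is a linear form on $V_{\mathrm B}\otimes\mathbb C$. It has kernel $\Fil^0$ and takes the value $1$ on $\partial$. By Birch's formula, its value on $\Theta_\nu$ is $-a(p,f)^{-n}G(\nu^{-1})L(f,\nu,1)$. Hence
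\[
s\wedge\Theta_\nu=-a(p,f)^{-n}G(\nu^{-1})L(f,\nu,1)\ s\wedge\partial .
\]
On the other hand, $s\wedge\Theta_\nu=s^{-\eps}\wedge\Theta_\nu$ is computed by Theorem \ref{kato}. Cancelling the $L$-value, we obtain
\begin{equation}\label{cx}
-a(p,f)^{-n}G(\nu^{-1})\ s\wedge\partial=(2\pi\sqrt{-1})^{-1}E\ \delta(x)\wedge\Theta_\nu .
\end{equation}
If $L(f,\nu,1)=0$, then $s$ and $\Theta_\nu$ both lie in the $\eps$-eigenspace and in $\Fil^0$. These two lines are distinct by the Hodge decomposition, so both sides of \eqref{cx} vanish.

The Poincar\'e pairing twisted by the Atkin--Lehner involution is alternating, and the Hecke operators are self-adjoint for it. Over $\overline\Q$ it identifies the second exterior power of the $f$-quotient with the Tate motive, compatibly in all realizations. Therefore \eqref{cx} also holds in $B_{\mathrm{dR}}\otimes\bigwedge^2V_\phi$, with $2\pi\sqrt{-1}$ replaced by Fontaine's period $t$.

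\emph{Step 2: integrality.}
Let $L/\breve\Q_p$ be a finite extension containing $\mu_M$ and $\cO_\phi$ over which $J_1(M)$ is semistable. Let $\mathcal J$ be the N\'eron model over $\cO_L$. Over $L$, the curve $X_1(M)$ is the generic fibre of the smooth $\cO_L$-curve classifying embeddings of $\mu_M$, on which $q$ is a parameter along the section $\infty$. By the N\'eron mapping property, $\partial\in\Lie\mathcal J$.

Let $\mathcal H$ be the $e$-part of the formal group of $\mathcal J$. It is a connected $p$-divisible group. By Tate's theorem \cite{Ta}, $T_p\mathcal H$ maps to zero in the unramified module $\Ta_r/F^+\Ta_r$. So $G_L$ acts on $T_p\mathcal H$ through $\cyc$. By the same theorem, $\mathcal H$ is a power of $\mu_{p^\infty}$.

The identification of the tangent space with $D_{\mathrm{dR}}/\Fil^0$ is functorial for formal groups and abelian varieties \cite[3.10.1 and 3.11]{BK}. It therefore sends $e\partial\in\Lie\mathcal H$ into $t^{-1}\cO_L\otimes F^+\Ta_r$. Passing to the $f$-quotient, we get
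\[
\partial\equiv t^{-1}\eta'_\phi\pmod{\Fil^0},\qquad0\ne\eta'_\phi\in\cO_L\otimes_{\cO_\phi}F^+T_{X,\phi}.
\]
Put $\eta_\phi=-\phi(\Omega)\eta'_\phi$. It is independent of $x$ and $\nu$. By Theorem \ref{col}, the $p$-adic form of \eqref{cx} says that
\begin{equation}\label{atphi}
\phi(\Col(z_x))\wedge\eta_\phi=\phi\bigl(E_x\cdot\delta(x)\wedge\Theta\bigr)
\end{equation}
at almost all characters of finite order. So it holds identically on $\cG$.

\emph{Step 3: interpolation.}
Fix a basis $v$ of $F^+\V$. Expand all branches of $\lambda\Col(z_x)\wedge v$ and of $\lambda E_x\,\delta(x)\wedge\Theta$, for all $x$, as power series. Their coefficients form two families of elements of $\bigwedge^2\V\cong\K$ with a common denominator in $\I$. The second family is non-zero by Lemma \ref{span}.

By \eqref{atphi}, the second family is a multiple of the first at almost every $\phi\in\mathfrak X$. A non-zero element of $\I$ vanishes at only finitely many $\phi$. So all $2\times2$ minors of the two families vanish, and the second is $k$ times the first for some $k\in\K^\times$. Then $\eta=kv$ satisfies \eqref{law}, and $\phi(\eta)=\eta_\phi$ for almost all $\phi$. Thus $\phi(\eta)\in V_\phi\cap(\cO_L\otimes T_{X,\phi})=T_{X,\phi}$.
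\end{proof}

\subsection{Proof of Proposition \ref{surj} and an example}

\begin{proof}[Proof of Proposition \ref{surj}]
Fix $\fp$ and $\eps$. The lattice $(\T_X)_\fp$ induces lattices in the lines $\V^\pm$, $F^\pm\V$ and $\bigwedge^2\V$. We write $\ord$ for the $\fP$-adic order relative to these lattices.

Let $\Theta_j$ and $z_{x,j}$ be the components on the branch $\omega^{-j}$. Then $\Theta_j$ has values in $\V^{(-1)^j}$, and $z_{x,j}\in\bH^1(\T_Y\otimes\omega^j)$. By Lemma \ref{span}, there is a $j$ with $(-1)^j=\eps$ and $\ord\Theta_j\le0$.

Put $m=\ell_\fp((\T_Y/\T_X)^{-\eps})$. Since the $\delta(x)$ generate $\T_Y$, we may choose $x$ with $\ord\delta(x)^{-\eps}=-m$. By Lemmas \ref{coh} and \ref{FW}, $\bH^1(\T_X\otimes\omega^j)$ is a submodule of colength $m$ in $\bH^1(\T_Y\otimes\omega^j)$. Hence
\[
z:=\pi^mz_{x,j}\in\bH^1(\T_X\otimes\omega^j).
\]
Theorem \ref{col}, applied to a basis $w$ of $(F^-\T_X)_\fp$, gives $\ord\Col(z)\ge0$. The element $E_x$ is a unit at $\fP$, and $\delta(x)\wedge\Theta_j=\delta(x)^{-\eps}\wedge\Theta_j$. So \eqref{law} yields
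\begin{equation}\label{key}
\ord\Col(z)+\ord\eta=\ord\Theta_j\le0 .
\end{equation}

In particular $\ord\eta\le0$ at every $\fp$. As $\I$ is integrally closed, this means that $F^+\T_X=\mathfrak b\eta$ for an ideal $\mathfrak b\subset\I$. By Theorem \ref{gen}, $\T_X=\mathfrak b\cdot\I[G_\Q]\eta$. Choose $\phi\in\mathfrak X$ with $\phi(\eta)\in T_{X,\phi}$. Then
\[
T_{X,\phi}=\phi(\mathfrak b)\cdot\cO_\phi[G_\Q]\,\phi(\eta)\subset\phi(\mathfrak b)\,T_{X,\phi}.
\]
So $\mathfrak b\not\subset\fm$, that is, $F^+\T_X=\I\eta$.

Thus $\ord\eta=0$, and \eqref{key} forces $\ord\Col(z)=0$. The image of $z$ in the free rank-one module $\bH^1_p(F^-\T_X\otimes\omega^j)$ is therefore not divisible by $\pi$. This proves the surjectivity.

Now let $\phi$ be any arithmetic specialization. We have just shown that $\eta\in\T_X$, so $\phi(\eta)\in T_{X,\phi}$. The identity \eqref{law} and Lemma \ref{span} specialize at $\phi$, and every branch of $\phi(E_x)$ is non-zero modulo the maximal ideal of $\cO_\phi$. Repeating the argument with $T_{X,\phi}\subset T_{Y,\phi}$, we obtain \eqref{key} over $\cO_\phi$. Both terms on its left side are non-negative. So both vanish, and the surjectivity follows as before.
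\end{proof}

We end with a family in which the minimal lattice is the midpoint of the segment of \S2.

\begin{exa}\label{CM}
Let $K$ be an imaginary quadratic field in which $p$ splits and whose class number is prime to $p$, for instance $K=\Q(\sqrt{-1})$ and $p=5$. Let $\mathfrak q\mid p$ be the prime given by our embedding. Let $\Psi$ be the tautological character of the $\Z_p$-extension of $K$ unramified outside $\mathfrak q$, with values in $\I=\Z_p[[Z]]$. Then $\mathrm{Ind}_K^\Q\Psi$ is attached to a Hida family $\F$ with complex multiplication. The line $F^+\V$ is the one on which $G_K$ acts by $\Psi$.

If $v$ spans this line, then $\I[G_\Q]v=\I v\oplus\I cv$. By Theorem \ref{gen}, $\T_\F$ is isomorphic to this induced lattice. (The geometric lattice of this family is studied by other means in \cite{BSTW}.) In the basis $e^\pm=v\pm cv$, the values of $b^+$ and of $b^-$ each generate the ideal
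\[
\bigl(\Psi(g)-\Psi(cgc):g\in G_K\bigr).
\]
This ideal is $(Z)$, because $\mathfrak q$ is totally ramified in the $\Z_p$-extension.

Hence $D(\J^+)=D(\J^-)=\{\I,(Z)\}$, and there are exactly three stable free lattices up to isomorphism. For every $i$, even or odd, the algebraic $p$-adic $L$-function takes exactly two values, namely $\Lp(\cT_\F^{(i)})$ and $Z\cdot\Lp(\cT_\F^{(i)})$.
\end{exa}

\end{document}
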